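\documentclass[letterpaper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Triangles in algebraic graphs without bipartite suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Joining a new vertex to all vertices of a graph $H$ gives its suspension $\widehat H$. If $\ex(n,H)=O(n^\alpha)$, then an $\widehat H$-free graph on $n$ vertices has $O(n^{1+\alpha})$ triangles. Whether this exponent can be lowered is open even for $H=C_4$. We study the problem for algebraic graphs, by which we mean graphs defined by formulas of bounded length over finite fields of large characteristic. For these graphs we replace $1+\alpha$ by $\max\{2,3/(3-\alpha)\}$. This is sharp for every even cycle and for $K_{a,b}$ with $a\ge2$ and $b>a!$. In particular, the quadratic bound for even wheels asked for by Kostochka, Mubayi and Verstra\"ete holds for algebraic graphs, although Goenka recently showed that it fails by a power of $n$ for general graphs without a $4$-wheel. We also obtain the exponent $3-\min\{1/a,3/(a+b)\}$ for algebraic graphs without $K_{a,b,c}$, and show that it is sharp for the octahedron and whenever $b\ge 2a$ and $c$ is large. The main step is a reduction borrowed from contact geometry.
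\end{abstract}

\section{Introduction}

For a graph $G$, we write $t(G)$ for its number of triangles and $N_G(v)$ for the neighborhood of a vertex $v$. We call $G$ $H$-free if it has no subgraph, induced or not, isomorphic to $H$. Over all $H$-free graphs on $n$ vertices, the maximum number of edges is $\ex(n,H)$ and the maximum number of triangles is $\ex(n,K_3,H)$. Alon and Shikhelman~\cite{AS} found the asymptotics of $\ex(n,K_3,H)$ for $\chi(H)\ge4$. When $\chi(H)=3$, even the exponent of $n$ is usually unknown.

Mubayi and Mukherjee~\cite{MM} singled out the suspensions $\widehat H=K_1\vee H$ of bipartite graphs, and considered paths, even cycles and complete bipartite graphs. Their conjecture for paths has now been proved; see \cite{ChenLi}, and also \cite{DouPeng,HeiHou}. The other two cases are much less understood. A graph is $\widehat H$-free exactly when all its neighborhoods are $H$-free, so $\ex(n,H)=O(n^\alpha)$ gives
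\begin{equation}\label{eq:trivial}
\ex(n,K_3,\widehat H)=O(n^{1+\alpha}).
\end{equation}
With the triangle removal lemma, the bounds $\ex(n,K_3,K_{1,a,b})=o(n^{3-1/a})$ and $\ex(n,K_3,\widehat C_{2k})=o(n^{2+1/k})$ were proved in \cite{MM}, and Methuku~\cite[Theorem 6.1]{MM} replaced $O$ by $o$ in (\ref{eq:trivial}) for all $1<\alpha<2$. Calbet and Goenka~\cite{CG} gained a power of $\log n$ for $K_{1,a,b}$. None of these results changes the exponent.

Kostochka, Mubayi and Verstra\"ete~\cite{KMV} (see also \cite{MV}) asked, in the language of hypergraph expansions, whether the answer is $O(n^2)$ for every even wheel $\widehat C_{2k}$. Goenka~\cite{Goenka} recently showed that it is not for $\widehat C_4=K_{1,2,2}$, by a construction in a lattice of dimension $\Theta(\log n)$. Thus, for large $n$,
\begin{equation}\label{eq:gap}
n^{2.0002}\le \ex(n,K_3,K_{1,2,2})=O\big(n^{5/2}/\sqrt{\log n}\big).
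\end{equation}

In this paper we determine the exponents in these problems within the class of graphs that has supplied most of the sharp constructions in degenerate Tur\'an theory. Our upper bounds concern this class only, and they do not narrow the gap (\ref{eq:gap}) for general graphs.

\begin{defn}\label{def:algebraic}
A graph $G$ is \emph{algebraic of complexity at most $M$ over $\F_q$} if $V(G)\subseteq\F_q^m$ for some $m\le M$, and each of the sets $V(G)$ and $\{(u,v):uv\in E(G)\}$ is defined by a first-order formula of length at most $M$ in the language of rings, with parameters from $\F_q$.

We say that \emph{algebraic $B$-free graphs have $O(n^\gamma)$ triangles} if for every $M$ there is a constant $C$ such that $t(G)\le Cn^\gamma$ for every $n$-vertex $B$-free graph $G$ that is algebraic of complexity at most $M$ over a finite field of characteristic at least $C$.
\end{defn}

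So one may use polynomial equations, Boolean operations and quantifiers. Polarity graphs, Brown's graphs and norm graphs~\cite{ARS} all have bounded complexity. So do the random algebraic graphs of Bukh~\cite{Bukh} and Bukh and Conlon~\cite{BC}, if one deletes all vertices of each bad tuple. Our first result improves the exponent in (\ref{eq:trivial}).

\begin{thm}\label{thm:suspension}
Let $H$ be a graph with $\ex(n,H)=O(n^\alpha)$, where $\frac32\le\alpha<2$. Then algebraic $\widehat H$-free graphs have $O\big(n^{3/(3-\alpha)}\big)$ triangles.
\end{thm}

In particular, the bound is quadratic whenever $\ex(n,H)=O(n^{3/2})$. The theorems of K\H ov\'ari, S\'os and Tur\'an~\cite{KST} and of Bondy and Simonovits~\cite{BS} now give the upper bounds in the following corollary. We call a bound \emph{sharp} if it is attained, up to a constant factor, by algebraic graphs of bounded complexity and unbounded order over all large fields of odd characteristic.

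\begin{cor}\label{cor:main}
(a) For every $k\ge2$, algebraic $\widehat C_{2k}$-free graphs have $O(n^2)$ triangles. This is sharp.

(b) For $2\le a\le b$, algebraic $K_{1,a,b}$-free graphs have $O\big(n^{3-\frac{3}{a+1}}\big)$ triangles. This is sharp if $a=2$ or $b>a!$.
\end{cor}

Our second theorem treats all complete tripartite graphs. For general graphs, Balogh, Jiang and Luo~\cite{BJL} proved that $\ex(n,K_3,K_{a,b,c})=o(n^{3-1/(ab)})$.

\begin{thm}\label{thm:tripartite}
Let $1\le a\le b\le c$. Then algebraic $K_{a,b,c}$-free graphs have $O(n^\gamma)$ triangles, where
\[
\gamma=3-\min\left\{\frac1a,\ \frac3{a+b}\right\}.
\]
This is sharp if $b\ge 2a$ and $c>(a+b-1)!$. It is also sharp if $a\ge2$ and $(a-1)!<b\le 2a$.
\end{thm}

For the octahedron $K_{2,2,2}$, for example, the exponent for algebraic graphs is $5/2$, while the bound of \cite{BJL} has exponent $11/4$.

Finally, we return to the form in which the question of \cite{KMV} was asked. The expansion $B^+$ of a graph $B$ is the triple system obtained by adding a separate new vertex to each edge of $B$. Algebraic triple systems are defined as in Definition~\ref{def:algebraic}.

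\begin{cor}\label{cor:expansion}
For every $k\ge2$, algebraic $\widehat C_{2k}^{\,+}$-free triple systems have $O(n^2)$ edges.
\end{cor}

The triangles of Goenka's graph form a $\widehat C_4^{\,+}$-free triple system with at least $n^{2.0002}$ edges. Hence $\widehat C_4^{\,+}$ is a $3$-partite triple system whose Tur\'an number exceeds every algebraic construction of bounded complexity in large characteristic by a power of $n$. Limits of a different kind, for $K_{s,t}$-free graphs defined by a hypersurface, were studied by Blagojevi\'c, Bukh and Karasev~\cite{BBK} and by Bukh and Jiang~\cite{BJ}.

Here is the idea of the proofs. Our exponents are the ones that counting predicts for a graph with edge density $p$ and about $p^3n^3$ triangles. However, an algebraic graph can have far fewer triangles than this. Let $Q$ be a nondegenerate quadratic form of Witt index one on $\F_q^4$, and join distinct $u,v$ when $Q(u-v)=0$. The density is about $1/q$, but every triangle lies on a line, so there are $\Theta(q^8)$ triangles and not $\Theta(q^9)$. In return, each line is a clique, and so is much richer in triangles for its size than the whole graph. We show that a version of this trade always holds. If the three conditions defining a triangle do not meet transversally, then they give a differential form on the variety of triangles. The Cauchy characteristics of this form, a classical notion from the theory of Pfaffian systems~\cite[Chapter II]{EDS}, cut out smaller families of triangles. For some $s\ge0$, passing to such a family costs at most $2s+1$ dimensions of triangles and saves at least $s+1$ dimensions of vertices. Every exponent above $2$ survives this exchange, so we may repeat it until the conditions are transversal.

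Section~2 collects the tools that we quote, and Section~3 carries out the reduction. Theorem~\ref{thm:suspension} and Corollary~\ref{cor:expansion} are proved in Section~4. Theorem~\ref{thm:tripartite} and all the lower bounds are proved in Section~5. Section~6 lists some open problems.

\section{Preliminaries}

As in Tao's work on dense definable graphs~\cite{Tao}, we replace a sequence of finite fields by one infinite field. Let $F_1,F_2,\ldots$ be finite fields, of orders $q_1,q_2,\ldots$, whose characteristics tend to infinity. Let $F$ be their ultraproduct along a nonprincipal ultrafilter, so that $F$ has characteristic zero. By ``almost all $j$'' we mean all $j$ in some member of the ultrafilter.

A set $S\subseteq F^m$ is \emph{definable} if it is defined by a first-order formula with parameters in $F$. The same formula, with the corresponding parameters, defines sets $S_j\subseteq F_j^m$. By \L o\'s's theorem, a first-order statement holds in $F$ if and only if it holds in almost all $F_j$. We write $\dim S$ for the dimension of the Zariski closure of $S$.

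\begin{lemma}[Ax~\cite{Ax}, Kiefe~\cite{Kiefe}, Chatzidakis--van den Dries--Macintyre~\cite{CDM}]\label{lem:pseudofinite}
The field $F$ has the following properties.

(a) The $F$-points of every geometrically irreducible variety over $F$ are Zariski dense in it.

(b) Every definable set is a coordinate projection of $W(F)$, for some affine algebraic set $W$ over $F$.

(c) For every nonempty definable set $S$ there is $C>0$ such that $C^{-1}q_j^{\dim S}\le|S_j|\le Cq_j^{\dim S}$ for almost all $j$.
\end{lemma}

In order to use calculus, we enlarge $F$ to the complete valued field $K=F((\tau))$ of Laurent series. The following standard fact lets us return to $F$.

\begin{lemma}\label{lem:transfer}
If a finite system of polynomial equations and inequations over $F$ has a solution in $K$, then it has a solution in $F$.
\end{lemma}

\begin{proof}
The field $F$ has characteristic zero and is algebraically closed in $K$. Hence the smallest $F$-variety containing the given solution is geometrically irreducible. The equations hold on all of this variety, and the inequations hold on a nonempty open subset of it. Now apply Lemma~\ref{lem:pseudofinite}(a).
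\end{proof}

All manifolds below are nonempty, of pure dimension, and analytic over $K$. Submanifolds are locally closed, and maps between manifolds are analytic. Since $K$ has characteristic zero, the usual local theorems hold; see \cite[Part II, Chapter III]{Serre} for (a) and (b) below, and \cite[\S9.3]{Bourbaki} for (c).

\begin{lemma}\label{lem:calculus}
(a) Suppose that the differential of a map has constant rank $r$ near a point. Then on a small neighborhood of that point, the map is a submersion onto an $r$-dimensional submanifold. Its fibers are submanifolds, whose tangent spaces are the kernels of the differential.

(b) Suppose that the conormal spaces of finitely many submanifolds at a common point are linearly independent. Then near that point their intersection is a submanifold. Its codimension is the sum of their codimensions, and its tangent space at each point is the intersection of their tangent spaces.

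(c) Suppose that the sections of a subbundle of the tangent bundle are closed under the Lie bracket. Then through every point there is a submanifold whose tangent spaces are the fibers of this subbundle.
\end{lemma}

We add two remarks. First, every map has constant rank on some nonempty open set, namely the set where its rank is largest. Second, an algebraic set containing an $r$-dimensional submanifold of $K^m$ has dimension at least $r$. Indeed, some projection of the submanifold to $r$ coordinates contains a nonempty open subset of $K^r$, and such a subset is Zariski dense.

\section{Transversal families of triangles}\label{sec:reduction}

Both of our upper bounds are proved by contradiction, starting from the same set-up. Fix a graph $B$ and a real number $2\le\gamma<3$, and suppose it is false that algebraic $B$-free graphs have $O(n^\gamma)$ triangles. Then there are $B$-free algebraic graphs $G_j$ of bounded complexity, over finite fields $F_j$ of characteristic at least $j$, with $t(G_j)>j\,|V(G_j)|^\gamma$. After passing to a subsequence, they are all defined by the same two formulas, with different parameters.

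Over the ultraproduct $F$, these formulas define a $B$-free graph $G$ with vertex set $V\subseteq F^m$. Let $E\subseteq V^2$ and $\Delta\subseteq V^3$ be its sets of ordered edges and ordered triangles. By Lemma~\ref{lem:pseudofinite}(c),
\begin{equation}\label{eq:start}
\dim\Delta>\gamma\dim V.
\end{equation}

By Lemma~\ref{lem:pseudofinite}(b), there is an algebraic set $W_E$ over $F$ such that $(u,v)\in E$ if and only if $(u,v,w)\in W_E(F)$ for some tuple $w$. We may assume that $W_E$ is symmetric in $u$ and $v$, by taking its union with its mirror image. Let $E_K$ be the set of pairs $(u,v)$ such that $(u,v,w)\in W_E(K)$ for some $w$. Lemma~\ref{lem:transfer} shows that $E_K$ has no loops, and that
\begin{equation}\label{eq:free}
\mbox{the graph on $K^m$ with edge set $E_K$ is $B$-free.}
\end{equation}

Our goal in this section is the following proposition. We write $k_{ji}=k_{ij}$, and $E_{ji}$ for the mirror image of $E_{ij}$.

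\begin{prop}\label{prop:transversal}
There are a triangle $v=(v_1,v_2,v_3)\in\Delta$, pairwise disjoint submanifolds $X_i\subseteq K^m$ of dimension $d_i$, submanifolds $E_{ij}\subseteq X_i\times X_j$ of codimension $k_{ij}$ with $E_{ij}\subseteq E_K$, and a submanifold $T\subseteq X_1\times X_2\times X_3$ through $v$, with the following properties.

(a) Every point $(y_1,y_2,y_3)$ of $T$ has $(y_i,y_j)\in E_{ij}$ for all $i<j$. A vector $(\eta_1,\eta_2,\eta_3)$ is tangent to $T$ at this point if and only if $(\eta_i,\eta_j)$ is tangent to $E_{ij}$ for all $i<j$. Each projection $T\to X_i$ is a submersion.

(b) We have
\[
\dim T=d_1+d_2+d_3-k_{12}-k_{13}-k_{23}>\gamma\max\{d_1,d_2,d_3\}.
\]

(c) For all $i\ne j$, the set $\{y_j:(y_1,y_2,y_3)\in T,\ y_i=v_i\}$ lies in an algebraic set $Y_{ij}$ over $F$ of dimension at most $d_j-k_{ij}$.
\end{prop}

Part (b) says that $T$ has the dimension predicted by independence of the three edges. The manifolds $X_i$ need not be algebraic, but by (c) their neighborhoods of the vertices $v_i$ are. This will allow us to return to finite graphs.

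\subsection{Choosing a foliation}

Let $W$ be the algebraic set of tuples $(x_1,x_2,x_3,w_{12},w_{13},w_{23})$ with $(x_i,x_j,w_{ij})\in W_E$ for all $i<j$. Then $W(F)$ projects onto $\Delta$. Hence the Zariski closure of $W(F)$ has an irreducible component $W_0$ over $F$ whose projection to $(x_1,x_2,x_3)$ has dimension $\dim\Delta$. The $F$-points of $W_0$ are dense in $W_0$. Let $L$ be the function field of $W_0$, and regard $x_1,x_2,x_3$ as $m$-tuples of elements of $L$.

Let $\cD$ be the $L$-vector space of derivations of $L$ over $F$. A \emph{foliation} is an $L$-subspace $\cC\subseteq\cD$ that is closed under the bracket $[\xi,\eta]=\xi\eta-\eta\xi$. For a finite tuple $u$ of elements of $L$, put
\[
\cC_u=\{\xi\in\cC:\xi(f)=0\mbox{ for every entry $f$ of $u$}\},\qquad r_\cC(u)=\dim\cC-\dim\cC_u.
\]
Note that $\cC_u$ is again a foliation. Since the characteristic is zero, $r_\cD(u)$ is the transcendence degree of $F(u)$ over $F$. Thus $r_\cD(x_1,x_2,x_3)=\dim\Delta$ and $r_\cD(x_i)\le\dim V$.

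\begin{defn}
A foliation $\cC$ is \emph{good} if

(i) $r_\cC(x_1,x_2,x_3)>\gamma\max_i r_\cC(x_i)$, and

(ii) for each $i\in\{1,2,3\}$ there is a finite tuple $u_i$ of elements of $L$ with $\cC_{x_i}=\cD_{u_i}$.
\end{defn}

By (\ref{eq:start}), the foliation $\cD$ is good, with $u_i=x_i$. The next lemma is the central step of the paper.

\begin{lemma}\label{lem:foliation}
If $\cC$ is a good foliation of minimum dimension, then $\cC_{x_1}+\cC_{x_2}+\cC_{x_3}=\cC$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a nonzero $L$-linear map $\theta:\cC\to L$ whose kernel $\cN$ contains all three spaces $\cC_{x_i}$. For $\xi,\eta\in\cN$, let $\omega(\xi,\eta)=\theta([\xi,\eta])$. Since $[\xi,f\eta]=f[\xi,\eta]+\xi(f)\eta$ and $\theta(\eta)=0$, this is an alternating $L$-bilinear form on $\cN$. Let its rank be $2s$, and let
\[
\cC'=\{\xi\in\cN:[\xi,\cN]\subseteq\cN\}
\]
be its radical. Then $\dim\cC'=\dim\cC-(2s+1)$. We show that $\cC'$ is a good foliation, which contradicts the choice of $\cC$.

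If $\xi,\xi'\in\cC'$, then $[\xi,\xi']\in\cN$. For $\eta\in\cN$, the Jacobi identity gives
\[
[[\xi,\xi'],\eta]=[\xi,[\xi',\eta]]-[\xi',[\xi,\eta]]\in\cN.
\]
So $\cC'$ is a foliation.

We next check (i). Each $\cC_{x_i}$ lies in $\cN$ and is closed under the bracket, so $\omega$ vanishes on it. Its image in the symplectic space $\cN/\cC'$ is therefore isotropic, and has dimension at most $s$. Hence $\dim\cC'_{x_i}\ge\dim\cC_{x_i}-s$, which gives
\begin{equation}\label{eq:vertices}
r_{\cC'}(x_i)\le r_\cC(x_i)-(s+1).
\end{equation}
Restricting a linear map to a subspace of codimension $2s+1$ lowers its rank by at most $2s+1$. Using (\ref{eq:vertices}) and $\gamma\ge2$, we obtain
\[
r_{\cC'}(x_1,x_2,x_3)>\gamma\max_i r_\cC(x_i)-(2s+1)\ge\gamma\max_i r_{\cC'}(x_i)+\gamma(s+1)-(2s+1)>\gamma\max_i r_{\cC'}(x_i).
\]

It remains to check (ii). Fix $i$. For $f\in L$, let $df$ denote the linear map $\eta\mapsto\eta(f)$ on $\cC$. Choose entries $f_1,\ldots,f_e$ of $x_i$ such that $df_1,\ldots,df_e$ form a basis of the annihilator of $\cC_{x_i}$. Then $\theta=\sum_\ell c_\ell\,df_\ell$ for some $c_1,\ldots,c_e\in L$. Scaling $\theta$ changes neither $\cN$ nor $\cC'$, so after reordering we may assume that $c_1=1$. For $\xi\in\cC_{x_i}$ and $\eta\in\cN$ we have $\xi(f_\ell)=0$ and $\theta(\eta)=0$, and so
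\[
\omega(\xi,\eta)=\sum_\ell c_\ell\,\xi(\eta(f_\ell))=\xi(\theta(\eta))-\sum_\ell\xi(c_\ell)\,\eta(f_\ell)=-\sum_\ell\xi(c_\ell)\,df_\ell(\eta).
\]
Thus $\xi\in\cC'$ if and only if $\sum_\ell\xi(c_\ell)\,df_\ell$ vanishes on $\cN$, that is, is a multiple of $\theta$. As $c_1=1$ and $\xi(c_1)=0$, this happens exactly when $\xi(c_\ell)=0$ for all $\ell$. Therefore $\cC'_{x_i}=\cD_{u_i'}$, where $u_i'=(u_i,c_1,\ldots,c_e)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transversal}}

Fix a good foliation $\cC$ of minimum dimension, and tuples $u_i$ as in (ii). Put
\[
d_i=r_\cC(x_i),\qquad k_{ij}=d_i+d_j-r_\cC(x_i,x_j).
\]
The elements of $\cD$ are the rational vector fields on $W_0$. On a small enough nonempty smooth Zariski open subset $W^\circ$ of $W_0$, the entries of the $u_i$ are regular, and a basis of $\cC$ spans a subbundle of the tangent bundle whose sections are closed under the bracket. Write $\cC(p)$ for the fiber of this subbundle at $p$. A matrix over $L$ has its generic rank on a nonempty Zariski open set. So, after shrinking $W^\circ$, the following hold at each of its points $p$, over any extension of $F$.
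\begin{itemize}
\item[(R1)] The differentials of $x_i$, of $(x_i,x_j)$ and of $(x_1,x_2,x_3)$, restricted to $\cC(p)$, have ranks $d_i$, $d_i+d_j-k_{ij}$ and $r_\cC(x_1,x_2,x_3)$, respectively.
\item[(R2)] The three spaces $\cC(p)\cap\ker dx_i$ span $\cC(p)$. This uses Lemma~\ref{lem:foliation}.
\item[(R3)] We have $\cC(p)\cap\ker dx_i=\ker du_i$ for each $i$.
\end{itemize}

Choose $p\in W^\circ(F)$, and let $v_i=x_i(p)$. Then $v=(v_1,v_2,v_3)\in\Delta$, and in particular the $v_i$ are distinct. By Lemma~\ref{lem:calculus}(c), there is a submanifold $Z$ of $W^\circ(K)$ through $p$ whose tangent space at every $p'\in Z$ is $\cC(p')$. By (R1) and Lemma~\ref{lem:calculus}(a), we may shrink $Z$ around $p$ so that
\[
X_i=x_i(Z)\qquad\mbox{and}\qquad E_{ij}=(x_i,x_j)(Z)
\]
are submanifolds of dimensions $d_i$ and $d_i+d_j-k_{ij}$, and the maps from $Z$ onto them are submersions. Submersions are open maps, so this remains true if $Z$ is shrunk further. We may therefore assume that the $X_i$ are pairwise disjoint. Since $Z\subseteq W(K)$, we have $E_{ij}\subseteq E_K$. By (R3), the differential of $u_i$ vanishes on the manifold $Z_i=\{p'\in Z:x_i(p')=v_i\}$. Hence we may also assume that $u_i$ is constant on $Z_i$ for each $i$.

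Consider the three submanifolds of $X_1\times X_2\times X_3$ given by the conditions $(y_i,y_j)\in E_{ij}$. We claim that their conormal spaces at $v$ are linearly independent. Pulling back by $x_i$ identifies the cotangent space of $X_i$ at $v_i$ with the space $U_i$ of linear forms on $\cC(p)$ that vanish on $\cC(p)\cap\ker dx_i$. The conormal space of $E_{ij}$ then consists of the pairs $(\lambda,-\lambda)$ with $\lambda\in U_i\cap U_j$. So a linear relation among the three conormal spaces reads
\[
(\lambda,-\lambda,0)+(0,\mu,-\mu)+(-\nu,0,\nu)=0.
\]
It forces $\lambda=\mu=\nu\in U_1\cap U_2\cap U_3$, and this intersection is zero by (R2). This proves the claim.

By Lemma~\ref{lem:calculus}(b), a small neighborhood $T$ of $v$ in the intersection of the three submanifolds is a manifold, with the tangent spaces stated in (a) and the dimension stated in (b). The map $(x_1,x_2,x_3)$ sends a neighborhood of $p$ in $Z$ into $T$. This has two consequences. Each projection $T\to X_i$ is a submersion at $v$, and hence everywhere once $T$ is small enough. Also,
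\[
\dim T\ge r_\cC(x_1,x_2,x_3)>\gamma\max_i d_i.
\]
This proves (a) and (b).

For (c), let $\Phi_i\subseteq W^\circ$ be the algebraic subset on which $u_i=u_i(p)$, and let $Y_{ij}$ be the Zariski closure of $x_j(\Phi_i)$. Both are defined over $F$. The tangent spaces of $\Phi_i$ lie in $\ker du_i$. By (R1) and (R3), the rank of $dx_j$ on $\ker du_i$ is $(d_i+d_j-k_{ij})-d_i$. In characteristic zero, the dimension of the image of an irreducible variety is the generic rank of the differential. Applying this to each component of $\Phi_i$ gives $\dim Y_{ij}\le d_j-k_{ij}$. Finally, if $(y_1,y_2,y_3)\in T$ and $y_i=v_i$, then $(v_i,y_j)\in E_{ij}$. So $y_j=x_j(p')$ for some $p'\in Z_i\subseteq\Phi_i(K)$, and therefore $y_j\in Y_{ij}(K)$. \hfill$\Box$

\section{Suspension of bipartite graphs}

We now show that the neighborhood of one of $v_1,v_2,v_3$ contains a subgraph with too many edges to be $H$-free.

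\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
Let $\gamma=3/(3-\alpha)$, so that $2\le\gamma<3$ and $(3-\gamma)/\gamma=2-\alpha$. Suppose the theorem is false, and apply Section~\ref{sec:reduction} with $B=\widehat H$. Put $d=\max_i d_i$. Proposition~\ref{prop:transversal}(b) says that
\begin{equation}\label{eq:budget}
\sum_{i=1}^3(d-d_i)+k_{12}+k_{13}+k_{23}<(3-\gamma)d.
\end{equation}
All terms on the left are nonnegative. Relabel the indices so that $k=k_{23}$ is the smallest of the $k_{ij}$, and so that $a=d_2-k_{12}$ and $b=d_3-k_{13}$ satisfy $a\le b$. From (\ref{eq:budget}) we get $d>3k/(3-\gamma)$ and $(d-a)+2k<(3-\gamma)d$. Since $\gamma\ge2$, it follows that
\[
a>(\gamma-2)d+2k\ge\left(\frac{3(\gamma-2)}{3-\gamma}+2\right)k=\frac{\gamma k}{3-\gamma}=\frac{k}{2-\alpha}.
\]
In other words,
\begin{equation}\label{eq:dense}
2a-k>\alpha a.
\end{equation}

Consider the definable sets
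\[
P=N_G(v_1)\cap Y_{12}(F),\qquad Q=N_G(v_1)\cap Y_{13}(F),\qquad S=E\cap(P\times Q).
\]
By Proposition~\ref{prop:transversal}(c), $\dim P\le a$ and $\dim Q\le b$. We claim that $\dim S\ge a+b-k$. As $T\to X_1$ is a submersion, the set $R=\{(y,z):(v_1,y,z)\in T\}$ is a manifold of dimension $\dim T-d_1=a+b-k$. Every $(y,z)\in R$ satisfies
\[
y\in Y_{12}(K),\qquad z\in Y_{13}(K),\qquad (v_1,y),(v_1,z),(y,z)\in E_K.
\]
These conditions assert that a system of polynomial equations over $F$ has a solution extending $(y,z)$. By Lemma~\ref{lem:transfer}, a polynomial over $F$ that is nonzero at some point of $R$ is therefore nonzero at some point of $S$. So the Zariski closure of $S$ contains $R$, and the claim follows.

We return to the finite graphs. By Lemma~\ref{lem:pseudofinite}(c), for almost all $j$ some neighborhood in $G_j$ contains sets $P_j$ and $Q_j$, of sizes $O(q_j^a)$ and $O(q_j^b)$, such that $\Omega(q_j^{a+b-k})$ pairs in $P_j\times Q_j$ are adjacent. The implied constants do not depend on $j$. Let $Q_j'$ consist of the $\min\{q_j^a,|Q_j|\}$ vertices of $Q_j$ with the most neighbors in $P_j$. This keeps an $\Omega(q_j^{a-b})$ proportion of the adjacent pairs, and each edge gives at most two pairs. Thus $P_j\cup Q'_j$ has $O(q_j^a)$ vertices and spans $\Omega(q_j^{2a-k})$ edges. On the other hand, it spans an $H$-free graph, which has $O(q_j^{\alpha a})$ edges. As $q_j\to\infty$, this contradicts (\ref{eq:dense}).
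\end{proof}

The upper bounds in Corollary~\ref{cor:main} follow by taking $\alpha=3/2$ for $C_{2k}$ and $\alpha=2-1/a$ for $K_{a,b}$.

\begin{proof}[Proof of Corollary~\ref{cor:expansion}]
We use the usual codegree argument, as in \cite{KMV}. Let $\mathcal H$ be an algebraic $\widehat C_{2k}^{\,+}$-free triple system on $n$ vertices, and let $\ell$ be the number of vertices of $\widehat C_{2k}^{\,+}$. Let $G$ be the graph of pairs that lie in at least $\ell$ triples. Then $G$ is algebraic, and its complexity is bounded in terms of $k$ and the complexity of $\mathcal H$. A copy of $\widehat C_{2k}$ in $G$ would extend greedily to a copy of $\widehat C_{2k}^{\,+}$ in $\mathcal H$. So $t(G)=O(n^2)$ by Theorem~\ref{thm:suspension}. At most $\ell\binom n2$ triples of $\mathcal H$ fail to be triangles of $G$, and the result follows.
\end{proof}

\section{Complete tripartite graphs}

In this section we prove Theorem~\ref{thm:tripartite} and give the constructions. We build a copy of $K_{a,b,c}$ from the family $T$ of Proposition~\ref{prop:transversal} by duplicating one vertex at a time.

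Let $J$ be a graph with a proper coloring $\chi:V(J)\to\{1,2,3\}$. A \emph{clean family} for $J$ is a submanifold $P$ of $\prod_{u\in V(J)}X_{\chi(u)}$ with the following two properties at each of its points $(y_u)$.
\begin{itemize}
\item The $y_u$ are distinct, and $(y_u,y_{u'})\in E_{\chi(u)\chi(u')}$ for every edge $uu'$ of $J$.
\item A vector $(\eta_u)$ is tangent to $P$ if and only if $(\eta_u,\eta_{u'})$ is tangent to $E_{\chi(u)\chi(u')}$ for every edge $uu'$ of $J$.
\end{itemize}
By Proposition~\ref{prop:transversal}(a), $T$ is a clean family for $K_3$.

\begin{lemma}\label{lem:duplicate}
Suppose that $J$ has a clean family, and that $u\in V(J)$ satisfies
\[
\sum_{u'\in N_J(u)}k_{\chi(u)\chi(u')}<d_{\chi(u)}.
\]
Let $J'$ be obtained from $J$ by adding a vertex with the same color and the same neighbors as $u$. Then $J'$ has a clean family.
\end{lemma}

\begin{proof}
Let $P$ be a clean family for $J$, and let $\pi$ be the map on $P$ that forgets the coordinate $y_u$. A nonempty open subset of $P$ is also clean. So by Lemma~\ref{lem:calculus}(a), we may assume that $\pi$ is a submersion onto a submanifold. Since $P$ is clean, the kernel of $d\pi$ consists of the vectors $\eta_u$ for which $(\eta_u,0)$ is tangent to $E_{\chi(u)\chi(u')}$ for every $u'\in N_J(u)$. Each neighbor $u'$ imposes at most $k_{\chi(u)\chi(u')}$ linear conditions. Hence the kernel is nonzero, and the fibers of $\pi$ have positive dimension.

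The set $\{(p,p')\in P^2:\pi(p)=\pi(p')\}$ is a manifold, and its tangent vectors are the pairs of tangent vectors to $P$ with the same image under $d\pi$. Its open subset $P'$ on which $p\ne p'$ is nonempty, because the fibers of $\pi$ are infinite. Use the $u$-coordinate of $p'$ for the new vertex, and the coordinates of $p$ for all other vertices. Then $P'$ is a clean family for $J'$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tripartite}]
Let $w=\max\{a,(a+b)/3\}$, so that $\gamma=3-1/w$ and $2\le\gamma<3$. Suppose the bound is false, and apply Section~\ref{sec:reduction} with $B=K_{a,b,c}$. Put $d=\max_i d_i$ and $\kappa=k_{12}+k_{13}+k_{23}$. As in (\ref{eq:budget}), we have $(d-d_i)+\kappa<d/w$ for each $i$. Since $w\ge1$, this gives
\begin{equation}\label{eq:room}
w\kappa<d-w(d-d_i)\le d_i\qquad\mbox{for }i=1,2,3.
\end{equation}
The average of $ak_{13}+bk_{23}$ over the three cyclic relabelings of the indices is $(a+b)\kappa/3$. We may therefore assume that $ak_{13}+bk_{23}\le w\kappa$. As $w\ge a\ge1$, (\ref{eq:room}) yields
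\[
k_{12}+k_{13}<d_1,\qquad ak_{12}+k_{23}<d_2,\qquad ak_{13}+bk_{23}<d_3.
\]
Now apply Lemma~\ref{lem:duplicate} repeatedly, starting from $K_{1,1,1}$. The first inequality gives a clean family for $K_{a,1,1}$, the second then gives one for $K_{a,b,1}$, and the third gives one for $K_{a,b,c}$. Any point of the last family is a copy of $K_{a,b,c}$ with all its edges in $E_K$. This contradicts (\ref{eq:free}).
\end{proof}

The lower bounds come from known graphs; see \cite{MM} for a variant of (a) below, and \cite{AS,KMV} for (b).

\begin{prop}\label{prop:lower}
Over all large fields $\F_q$ of odd order there are algebraic graphs of bounded complexity, on $n\ge q$ vertices, of each of the following kinds.

(a) Every neighborhood spans a forest, and there are $\Omega(n^2)$ triangles.

(b) For a given $s\ge2$, there is no $K_{s,(s-1)!+1}$, and there are $\Omega(n^{3-3/s})$ triangles.

(c) For given $2\le a\le b\le c$ with $b>(a-1)!$, there is no $K_{a,b,c}$, and there are $\Omega(n^{3-1/a})$ triangles.
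\end{prop}

\begin{proof}
(a) On $\F_q\times\{0,1,2\}$, join $(x,1)$ to $(x,2)$ for each $x$, and join all of $\F_q\times\{0\}$ to all of $\F_q\times\{1,2\}$. Every neighborhood spans a matching or a star, and there are $q^2$ triangles.

(b) Let $\mathrm N$ be the norm from $\F_{q^{s-1}}$ to $\F_q$. The projective norm graph has vertex set $\F_{q^{s-1}}\times\F_q^*$, and distinct vertices $(x,\lambda)$ and $(y,\mu)$ are adjacent when $\mathrm N(x+y)=\lambda\mu$. In a basis over $\F_q$ the norm is a polynomial of degree $s-1$, so the complexity is bounded. Alon, R\'onyai and Szab\'o~\cite{ARS} proved that this graph is $K_{s,(s-1)!+1}$-free. It has $n=\Theta(q^s)$ vertices and $\Theta(n^{2-1/s})$ edges.

Since $q$ is odd, the three sums $x_i+x_j$ of a triple $(x_1,x_2,x_3)$ can be prescribed freely. So for a proportion $\frac12-o(1)$ of the triples, the $x_i$ are distinct and the product of the three norms $\mathrm N(x_i+x_j)$ is a nonzero square. For each such triple, the equations $\lambda_i\lambda_j=\mathrm N(x_i+x_j)$ have a solution. This gives $\Omega(q^{3s-3})$ triangles.

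(c) Take the bipartite double cover of the graph in (b) with $s=a$. It is $K_{a,b}$-free. Join all its vertices to an independent set of $q^a$ new vertices. The resulting graph is tripartite and has $\Omega(n^{3-1/a})$ triangles. A copy of $K_{a,b,c}$ in it would have one class in each part, and two of the classes would give a $K_{a,b}$ in the double cover.
\end{proof}

Since $K_{a,b,c}$ contains $K_{a+b,c}$, part (b) with $s=a+b$ shows that Theorem~\ref{thm:tripartite} is sharp when $b\ge2a$ and $c>(a+b-1)!$. Part (c) gives the other case. In the same way, part (b) with $s=a+1$ shows that Corollary~\ref{cor:main}(b) is sharp for $b>a!$. Part (a) gives the remaining claims of Corollary~\ref{cor:main}.

\section{Concluding Remarks}

The main open problem is still whether $\ex(n,K_3,K_{1,2,2})=O(n^{5/2-\epsilon})$ for some $\epsilon>0$. By (\ref{eq:gap}), Theorem~\ref{thm:suspension} cannot hold for all graphs as it stands. It would be very interesting to find a combinatorial substitute for Lemma~\ref{lem:foliation}, even one with a much worse rate of exchange than $2s+1$ against $s+1$. For $k\ge3$, we do not know whether the bound of Corollary~\ref{cor:main}(a) holds for all $\widehat C_{2k}$-free graphs.

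We needed large characteristic in order to identify ranks of differentials with dimensions, and in order to integrate a foliation. Both steps fail in a fixed characteristic $p$, because of the Frobenius map. Is there a $K_{1,2,2}$-free algebraic graph of bounded complexity over $\F_{p^m}$, with $p$ fixed and $m\to\infty$, that has $n^{2+\epsilon}$ triangles? By Corollary~\ref{cor:main}, this is the only way in which a construction of bounded complexity over finite fields could beat the quadratic bound.

\end{document}
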